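\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Li}{\mathop{\rm Li}\nolimits_2}

\begin{document}

\begin{center}
{\Large\bf The Irreducible Cost of Superheavy Supersymmetry}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Superheavy squarks of the first two generations lower the top squark mass
squared at two loops. Existing limits assume either the minimal field content
or a particular set of extra fields, and leave open whether some other set
could screen the effect. We derive a limit that holds, at order $\alpha_s^2$,
for any collection of colored chiral multiplets with arbitrary supersymmetric
masses, soft masses, $B$-terms and mixings. It bounds the part of the
correction that comes from momenta below a given scale, and it depends on the
extra matter only through its Dynkin index. With two generations above a mass
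$m$ and up to five extra $5+\bar 5$ pairs, the remaining contributions to the
top squark mass squared must exceed $(m/33)^2$. When the supertrace vanishes
we also bound the complete correction. With one extra pair it is negative
unless some colored scalar is heavier than $6m$. Finally, we find the exact
optimum of the known mechanism that cancels the two-loop logarithm with
negative soft masses.
\end{abstract}

A supersymmetric spectrum has to meet two demands that pull in opposite
directions. Flavor and CP measurements favor heavy sfermions, while the weak
scale favors light ones. The demands fall mainly on different generations, and
so one can try to meet both by raising the first two to tens of TeV and
keeping the third light~\cite{DG,CKN}.

Ambrosanio and Wells~\cite{AW} examined which versions of this idea are
self-consistent. Their candidates, which include the hybrid models of
Ref.~\cite{AN}, differ for our purposes in the total color index $T_H$ of the
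superheavy scalars, with a triplet counting $1/2$:
\begin{description}
\item[BSHS and GMSS] ($T_H=4$): all sfermions of the first two generations are
superheavy, in GMSS with gauge-mediated mass ratios;
\item[HMSSM-I] ($T_H=3$): two $10$'s of SU(5) are superheavy;
\item[HMSSM-IIa, IIb] ($T_H=3/2,\ 1$): three or two $\bar 5$'s are superheavy.
\end{description}

Such spectra face two problems. The first is a one-loop hypercharge $D$-term,
which cancels for degenerate SU(5) multiplets. The second is the two-loop
running~\cite{MV,AHM}
\begin{equation}
\frac{dm^2_{\tilde t}}{d\ln Q}=8\epsilon\sum_r T_r\,\tilde m_r^2+\cdots ,
\qquad
\epsilon\equiv\frac43\Big(\frac{\alpha_s}{4\pi}\Big)^2 ,
\label{rge}
\end{equation}
which drives the top squark toward a color-breaking vacuum. On this basis
Ref.~\cite{AW} argued for low-energy supersymmetry breaking and a small
superheavy sector, and estimated that HMSSM-IIb can naturally reach about
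40~TeV.

The quantitative studies of the two-loop problem each fix the field content.
Agashe and Graesser~\cite{AG} computed the finite part that accompanies
eq.~(\ref{rge}) in the minimal model. They stressed that at a low breaking
scale it is only an estimate, since other charged states can contribute with
either sign. The later analyses of Refs.~\cite{Tam,BBZ} also use the minimal
content. Hisano, Kurosawa and Nomura~\cite{HKN}, whose work is the closest to
ours, showed that extra states do matter. Vector-like multiplets with negative
soft masses squared can cancel the sum in eq.~(\ref{rge}) altogether. In their
models they found numerically a negative finite remainder, and they noted that
a much heavier pair with a large $B$-term can cancel it by accident.

This leaves open whether a better choice of extra matter could screen the top
squark from the superheavy sector. We answer the question with an inequality
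that covers all choices at once. To our knowledge no such bound has been given
before. The nearest general statements are the positivity theorem for
superpotential-coupled messengers at leading order in supersymmetry
breaking~\cite{DKSS}, and the observation that messengers typically give small
``super-oblique'' corrections at zero momentum~\cite{oblique}.

Let $\phi$ collect all colored chiral multiplets, ordinary and extra, with
color generators $t^A$. Give them a symmetric superpotential mass matrix
${\cal M}$, a Hermitian soft mass matrix $\tilde m^2$, and a holomorphic soft
term $B$. On the doubled vector $\Phi=(\phi,\phi^*)$ the fermion and scalar
mass-squared matrices are
\begin{equation}
F=\begin{pmatrix}{\cal M}^\dagger{\cal M}&0\\0&{\cal M}{\cal M}^\dagger\end{pmatrix},
\qquad
S=F+\begin{pmatrix}\tilde m^2&B^\dagger\\ B&(\tilde m^2)^T\end{pmatrix}.
\end{equation}
We take $S\ge0$, so that there are no colored tachyons, and we neglect
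electroweak symmetry breaking. The matrix $\sigma={\rm diag}(1,-1)$ commutes
with $F$. The matrix $S$ need not commute with either of them. All three
commute with ${\bf t}^A={\rm diag}(t^A,-t^{AT})$. We use the weighted trace
\begin{equation}
\tr X\equiv\frac1{16}\sum_A{\rm Tr}\,({\bf t}^A{\bf t}^AX),
\end{equation}
for which $\tr 1$ is the total Dynkin index. Two numbers characterize the
spectrum:
\begin{description}
\item[Superheavy index] $T_H=\tr H$. Here $H$ projects on a set of massless
quark multiplets and their conjugates, so that $FH=0$ and $[H,\sigma]=0$. We
require $H$ to annihilate every eigenvector of $S$ with eigenvalue below
$m^2$. That is, the gluino connects these quarks only to scalars of mass at
least $m$.
\item[Vector-like index] $T_V$, the weighted trace of the projector on $F>0$.
Each massive $5+\bar5$ pair contributes 1.
\end{description}

We work at order $\alpha_s^2$, with constant mass matrices, and neglect the
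gluino and top squark masses inside the two-loop graphs. The correction is
then given by the formula of Meade, Seiberg and Shih (eqs.~(3.5) and (3.6) of
Ref.~\cite{MSS}),
\begin{equation}
\delta m^2_{\tilde t}=-\epsilon\int dP\,\Delta(P),\qquad
\Delta\equiv16\pi^2\big(\widetilde C_0-4\widetilde C_{1/2}+3\widetilde C_1\big).
\end{equation}
Here $P=p^2$ is the Euclidean momentum squared in the gauge multiplet line.
The $\widetilde C$'s are the two-point functions of the matter currents that
couple to the auxiliary field, the gluino and the gluon. We separate off the
momenta below a scale $\Lambda$:
\begin{equation}
m^2_{\tilde t}=m_0^2(\Lambda)-\epsilon I(\Lambda),\qquad
I(\Lambda)\equiv\int_0^{\Lambda^2}dP\,\Delta(P).
\label{split}
\end{equation}
The term $m_0^2(\Lambda)$ contains everything else: the tree-level mass, the
gluino, Yukawa and electroweak corrections, and the momenta above $\Lambda$.
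Unbroken color requires $m_0^2(\Lambda)\ge\epsilon I(\Lambda)$ at every
$\Lambda$. This is the criterion of Ref.~\cite{AHM}, in a form that remains
meaningful across thresholds. Our results are the following.

\begin{description}
\item[I. No screening.] For every spectrum and every $\Lambda$,
\begin{equation}
I(\Lambda)\ \ge\ T_H\,m^2J(\Lambda^2/m^2)-\tfrac25\,T_V\Lambda^2 ,
\label{main}
\end{equation}
where, with $L=4\sinh^2(\theta/2)$,
\begin{align}
J(L)={}&4\Big(L-\frac1L\Big)\ln(1+L)-2L\ln L-8\Li(-L)\nonumber\\
&-4\theta^2-2(L-4)\,\theta\coth\frac\theta2-12 .
\label{J}
\end{align}
In particular, there is always a scale $\Lambda<2m$ at which
\begin{equation}
I(\Lambda)\ \ge\ 2T_H\,m^2\exp\Big(\frac23-\frac{T_V}{5T_H}\Big).
\label{floor}
\end{equation}

\item[II. The complete correction.] Suppose that $\tr S=\tr F$, so that
$I(\infty)$ is finite, and that the superheavy squarks are degenerate,
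$SH=m^2H$. If $M$ is the largest colored scalar mass, then
\begin{equation}
I(\infty)\ \ge\ 4T_H\,m^2\Big(\frac{\pi^2}3-1+\ln\frac{M^2}{m^2}\Big)
-\frac{4}{\sqrt e}\,T_VM^2 .
\label{net}
\end{equation}

\item[III. The optimum for negative soft masses.] Suppose in addition that
$B=0$, that $[S,F]=0$, and that $S\le F$ outside the superheavy sector. The
light squarks are thus treated as massless. Then
\begin{equation}
I(\infty)\ \ge\ 4T_H\,m^2\ln\frac{\kappa\,T_H}{T_V},\qquad \kappa\simeq15.32 ,
\label{opt}
\end{equation}
with $\kappa$ defined after eq.~(\ref{psi}). Equality is attained.
\end{description}

To derive these statements we first write out $\Delta$. Let $\Pi_i$ be the
spectral projectors of $S$, with eigenvalues $s_i$. Let $Q_j$ be those of $F$,
with eigenvalues $f_j$, where the kernel of $F$ is split into $H$ and its
complement. The weights $w_{ij}=\tr\Pi_iQ_j$ are nonnegative, and
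$\sum_iw_{ij}=\tr Q_j$. All integrals over the Feynman parameter $x$ run from
0 to 1, and we abbreviate
\begin{equation}
q=x(1-x),\quad c=qP,\quad D=xs+(1-x)f+c,\quad \ell(s,f)=\ln D .
\end{equation}
Let $G_s(r)$ be the Euclidean propagator of mass squared $s$, and write
$\langle X\rangle=16\pi^2\int d^4r\,e^{ip\cdot r}X(r)$. Then
$\langle G_sG_f\rangle=-\int dx\,\ell(s,f)$, apart from a mass-independent
divergent constant that cancels in $\Delta$.

The auxiliary field couples to $\frac12\Phi^\dagger\sigma{\bf t}^A\Phi$. The
gluino couples to one scalar and one fermion, and the gluon couples diagonally
to mass eigenstates. With $G=\sum_iG_{s_i}\Pi_i$, the one-loop correlators are
therefore (compare Refs.~\cite{MSS,Mar})
\begin{align}
16\pi^2\widetilde C_0&=\langle\tr\sigma G\sigma G\rangle ,\nonumber\\
16\pi^2\widetilde C_{1/2}&=-\sum_{ij}w_{ij}\int dx\,2x\,\ell(s_i,f_j),\\
16\pi^2\widetilde C_1&=-\sum_{ij}w_{ij}\int dx\,
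\big[(1-4q)\,\ell(s_i,s_i)+4q\,\ell(f_j,f_j)\big].\nonumber
\end{align}
The last line is the usual vacuum polarization of complex scalars and Weyl
fermions. Combining the three gives
\begin{align}
\Delta&=\sum_{ij}w_{ij}\,\Delta_0(s_i,f_j)
+\big\langle\tr(\sigma G\sigma G-G^2)\big\rangle ,\label{Delta}\\
\Delta_0(s,f)&=\int dx\,\big[8x\,\ell(s,f)-(4-12q)\,\ell(s,s)-12q\,\ell(f,f)\big].
\label{Delta0}
\end{align}

We shall need two integrals of $\Delta_0$. For a massless quark with a squark
of unit mass,
\begin{equation}
\Delta_0(1,0)=\frac43-2\ln P+\int dx\,
\big[8(1-x)\ln(1+xP)-(4-12q)\ln(1+qP)\big].
\label{heavy}
\end{equation}
Its integral over $0<P<L$ is the function $J(L)$ of eq.~(\ref{J}). To see
this, integrate over $P$ first. Apart from polynomials times $\ln(1+xL)$, the
$x$ integrals that remain are
\begin{gather*}
\int\frac{dx}x\ln(1+xL)=-\Li(-L),\qquad
\int\frac{dx}q\ln(1+qL)=\theta^2,\\
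\int dx\,\ln(1+qL)=\theta\coth\frac\theta2-2,\\
\int dx\,6q\ln(1+qL)=\Big(1-\frac2L\Big)\theta\coth\frac\theta2-\frac53+\frac4L .
\end{gather*}
The $x$ integral in eq.~(\ref{heavy}) is nonnegative, because $x\ge q$ and
$8(1-x)$ averages to 4 under $x\to1-x$. Hence
\begin{equation}
J(L)\ge L\Big(\frac{10}3-2\ln L\Big).
\label{Jlow}
\end{equation}

The second integral is that of $\Delta_0(s,f)$ up to a large cutoff. The
integrand of eq.~(\ref{Delta0}) may be replaced by
$12q[\ell(s,s)-\ell(f,f)]+8x[\ell(s,f)-\ell(s,s)]$. In each difference we use
\[
\int_0^{\Lambda^2}\!dP\,\ln\frac{A+qP}{A'+qP}\ \to\
\frac{(A-A')(1+\ln q\Lambda^2)-A\ln A+A'\ln A'}{q}.
\]
The factors of $1/q$ are compensated at both endpoints. Up to terms that
vanish as $\Lambda\to\infty$, the $x$ integral gives
\begin{equation}
\int_0^{\Lambda^2}\!dP\,\Delta_0=
4\Big[(s-f)(\ln\Lambda^2-3)-s\ln s+f\ln f+2s\Li\Big(1-\frac fs\Big)\Big].
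\label{total}
\end{equation}
This expression is known~\cite{PT,HKN}, and it checks our normalization. Its
logarithm reproduces eq.~(\ref{rge}). At $f=0$ it gives the finite part of
Ref.~\cite{AG}, with the $\overline{\rm DR}{}'$ scale $Q^2=\Lambda^2/e$.

The obstacle to a general bound is the last term of eq.~(\ref{Delta}). It is
present only with $B$-terms, it works in the direction of screening, and it is
not a sum over the weights $w_{ij}$. We control it by completing a square. Put
$G_\pm=\frac12(G\pm\sigma G\sigma)$. For any Hermitian $K(r)$ that commutes
with $\sigma$ and with the ${\bf t}^A$,
\begin{equation}
\tr(\sigma G\sigma G-G^2)=2\tr(G_+-K)^2-2\tr(G-K)^2 ,
\label{square}
\end{equation}
since both sides equal $-2\tr G_-^2$. The first term on the right is
nonnegative at each $r$. Its Fourier transform need not be, but the integral
of that transform up to a cutoff is. Indeed, the angular average of
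$e^{ip\cdot r}$ in four dimensions is $2{\sf J}_1(pr)/pr$, where ${\sf J}_n$
are Bessel functions. For a radial function $X\ge0$ it follows that
\begin{equation}
\int_0^{\Lambda^2}dP\,\langle X\rangle
=64\pi^2\int d^4r\,\frac{1-{\sf J}_0(\Lambda r)}{r^2}\,X(r)\ \ge\ 0 .
\end{equation}
Taking $K=\sum_jK_j(r)Q_j$, we conclude that
\begin{equation}
I(\Lambda)\ \ge\ \int_0^{\Lambda^2}dP\sum_{ij}w_{ij}
\Big[\Delta_0(s_i,f_j)-2\big\langle(G_{s_i}-K_j)^2\big\rangle\Big].
\label{reduce}
\end{equation}
All of the matrix structure now sits in nonnegative weights. The functions
$K_j$ are at our disposal, and we choose
\begin{equation}
K_j=G_{m^2}\ \ {\rm if}\ Q_j=H,\qquad
K_j=(1-f\partial_f)G_f\big|_{f=f_j}\ \ {\rm otherwise}.
\label{choice}
\end{equation}
The differences $G_{s_i}-K_j$ are at most logarithmic at small $r$ and are
$O(r^{-2})$ at large $r$, so the integrals above converge.

Consider first $Q_j\ne H$, and call the square bracket in eq.~(\ref{reduce})
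$Z(s,f)$. Differentiating $\langle G_sG_f\rangle$ with respect to the masses
gives
\begin{align*}
\langle G_sK_j\rangle&=\int dx\,\Big[-\ell(s,f)+\frac{(1-x)f}D\Big],\\
\langle K_j^2\rangle&=\int dx\,\Big[-\ell(f,f)+\frac f{f+c}+\frac{qf^2}{(f+c)^2}\Big],
\end{align*}
and therefore
\begin{align}
Z=\int dx\,\Big[&(12q-2)\big(\ell(s,s)-\ell(f,f)\big)+(8x-4)\,\ell(s,f)\nonumber\\
&+\frac{4(1-x)f}D-\frac{2f}{f+c}-\frac{2qf^2}{(f+c)^2}\Big].
\end{align}
The logarithms can be integrated by parts, without boundary terms. With primes
denoting $d/dx$, we have
\[
12q-2=-2(qq')',\quad q'^2=1-4q,\quad 8x-4=-4q',\quad xD'=D-f-x^2P .
\]
In terms of $u=c/(s+c)$ and $v=c/(f+c)$, which lie between 0 and 1, the result
is
\begin{equation}
Z=\int dx\,\Big[2(1-4q)(u-v)+2v-\frac{4xc}D-2q(1-v)^2\Big].
\label{Z1}
\end{equation}
At $P\to0$ with nonzero masses this equals $-1/3$ for all $s$ and $f$, which
is the reason for the choice (\ref{choice}). Now use
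$c/D=uv/[xv+(1-x)u]$ and average over $x\to1-x$, which leaves $q$, $u$ and $v$
unchanged. This gives
\begin{equation}
Z=\int dx\,4q\,\Big[v-u-\tfrac12(1-v)^2+R\Big],\qquad
R=\frac{(u-v)^2\,[(1-2q)u+2qv]}{2\,[uv+q(u-v)^2]}\ge0 .
\label{Z2}
\end{equation}

If $u\le v$, the bracket in eq.~(\ref{Z2}) is at least $-1/2$. If $u>v$, then
$q\le1/4$ implies $(1-2q)u+2qv\ge(u+v)/2$ and $uv+q(u-v)^2\le(u+v)^2/4$. Thus
$R\ge(u-v)^2/(u+v)$, and the bracket is at least
\[
-\frac{2v(u-v)}{u+v}-\frac{(1-v)^2}2\ \ge\
-\frac{2v(1-v)}{1+v}-\frac{(1-v)^2}2\ \ge\ -\frac35 .
\]
The last step is equivalent to $5v^3-25v^2+9v-1\le0$. For $v\le1/2$ this cubic
is at most $-\frac{45}2v^2+9v-1$, which has no real root. For $1/2\le v\le1$
it is at most $-(4v-1)(5v-1)$. Since $\int dx\,4q=2/3$, and since $v=1$ for a
massless fermion, we have shown that at every momentum
\begin{equation}
Z(s,f)\ge-\tfrac25,\qquad Z(s,0)\ge0 .
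\label{Zbound}
\end{equation}

For $Q_j=H$, call the square bracket in eq.~(\ref{reduce}) $Z_H(s)$. Only
$s\ge m^2$ occurs, and $Z_H(m^2)=\Delta_0(m^2,0)$. Up to terms independent of
$s$,
\[
Z_H(s)=Z(s,0)-4\int dx\,\ln\Big[1+\frac{(1-x)m^2}{xs+c}\Big].
\]
The second term increases with $s$. So does the first, because eq.~(\ref{Z1})
gives
\[
\partial_sZ(s,0)=\int dx\,\Big[\frac{4x^2c}{(xs+c)^2}-\frac{2(1-4q)c}{(s+c)^2}\Big]
\ \ge\ \int dx\,\frac{4qc}{(s+c)^2}.
\]
Here we used $xs\le s$ and replaced $4x^2$ by its symmetric part $2-4q$. Hence
$Z_H(s)\ge\Delta_0(m^2,0)$. Inserting this and eq.~(\ref{Zbound}) into
eq.~(\ref{reduce}) proves eq.~(\ref{main}). Using eq.~(\ref{Jlow}) at
$\ln(\Lambda^2/m^2)=2/3-T_V/(5T_H)$ then gives eq.~(\ref{floor}), and result I
is established.

Physically, a quark without its squark contributes $2\ln(m^2/P)$ per unit
index to $\Delta$ at low momentum. A split multiplet can contribute an
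arbitrarily large amount with this same sign. What it can contribute with the
opposite sign is limited, whatever its masses.

For result II we return to eq.~(\ref{Z2}), drop only $R$, and integrate over
$P$. At large $\Lambda$,
\[
\int_0^{\Lambda^2}dP\,Z(s,f)\ \ge\
4s\Big(\ln\frac{\Lambda^2}s-2\Big)-4f\Big(\ln\frac{\Lambda^2}f-2\Big)-2f+o(1).
\]
The superheavy sector contributes $4T_Hm^2[\ln(\Lambda^2/m^2)+\pi^2/3-3]$, by
eq.~(\ref{total}). Let $\tr'$ be the trace over the complement of $H$, so that
$\tr'(F-S)=T_Hm^2$. Summing with the weights $w_{ij}$ gives
\[
I(\infty)\ge4T_Hm^2\Big(\ln\frac{\Lambda^2}{m^2}+\frac{\pi^2}3-1\Big)
+4\tr'\Big(S\ln\frac{\Lambda^2}S\Big)
+\tr\Big(4F\ln\frac F{\Lambda^2}-2F\Big).
\]
The right side does not depend on $\Lambda$, and we evaluate it at
$\Lambda=M$. The second term is then nonnegative. In the third, each massive
fermion contributes at least $-4M^2/\sqrt e$ per unit index, the minimum being
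at $f=M^2/\sqrt e$. This proves eq.~(\ref{net}).

Under the conditions of result III, eq.~(\ref{total}) applies multiplet by
multiplet, and the terms linear in $s-f$ cancel in the sum. The superheavy
sector gives $4T_Hm^2(\pi^2/3-\ln m^2)$. A multiplet with $d=f-s>0$ gives
$4[f\ln f-s\ln s+2s\Li(1-z)]$ per unit index, where $z=f/s$. At fixed $d$, the
derivative of this bracket with respect to $s$ is
\[
g(z)=3\ln z+2\Li(1-z),\qquad{\rm with}\quad zg'(z)=3-\frac{2z\ln z}{z-1}.
\]
The function $z\ln z/(z-1)$ rises from 1 without bound. So $g$ starts from
$g(1)=0$, rises, and then falls through a single zero, $z_*\simeq5.425$. Since
$z$ decreases as $s$ grows, the bracket has its minimum there. Its value is
$d(\ln d+\psi)$, with
\begin{equation}
\psi=\frac{z_*-3}{z_*-1}\ln z_*-\ln(z_*-1)\simeq-0.561 .
\label{psi}
\end{equation}
The values of $d$, weighted by index, add up to $T_Hm^2$. By convexity the sum
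of $d\ln d$ is smallest when they all equal $T_Hm^2/T_V$. This proves
eq.~(\ref{opt}) with $\kappa=\exp(\pi^2/3+\psi)$. Equality holds for that
common $d$ and $f=z_*d/(z_*-1)\simeq1.226\,d$.

Result III explains the numerical minima of Ref.~\cite{HKN}. For $T_H=4$ and
one to four extra pairs, those authors found corrections of $-0.36\%$,
$-0.30\%$, $-0.26\%$ and $-0.24\%$ of $m^2$. These are in the ratio of
$\ln(61.3/T_V)$. Their optimal fermion mass for one pair, $2.2\,m$, agrees
with $\sqrt{4\times1.226}\,m$. We now see that the sequence reaches zero only
at 62 pairs, and that even HMSSM-IIb would need 16.

Result II shows what happens when $B$-terms, mixings and soft masses of either
sign are admitted. If the superheavy squarks are the heaviest colored scalars,
the complete correction to $m^2_{\tilde t}$ is negative whenever
$T_V<3.77\,T_H$. For $T_H=4$ it remains negative up to $M=6m$ with one extra
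pair, and up to $M=2m$ with five. A cancellation such as the one noted in
Ref.~\cite{HKN} therefore cannot be arranged without a heavier scale.

Two examples show that result I is not far from the best possible. First, take
unmixed extra multiplets with $s=2f/5$ and $f\gg\Lambda^2$.
Equation~(\ref{Delta0}) gives
$\Delta_0=\frac{82}9\ln\frac52-\frac{26}3\simeq-0.318$, so the coefficient
$2/5$ in eq.~(\ref{main}) cannot be lowered below $0.318$. Second, take
$T_V=T_H$, squarks of mass $m$, and extra multiplets with $s=0$ and $f=m^2$.
Then
\[
\Delta=4T_H\int dx\,\big[2\ell(m^2,0)-\ell(m^2,m^2)-\ell(0,0)\big]\ge0
\]
by concavity of the logarithm. Hence
$I(\Lambda)\le I(\infty)=\frac{4\pi^2}3T_Hm^2\simeq13.2\,T_Hm^2$ at all
scales. For the same indices, eq.~(\ref{main}) at $\Lambda=3m$ gives
$6.77\,T_Hm^2$. The resulting limit on $m$ is therefore within a factor of 1.4
of the optimal one at $T_V=T_H$.

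We can now return to the spectra of Ref.~\cite{AW}. We allow $T_V\le5$, which
is about the most that perturbative unification permits for multiplets near
100~TeV~\cite{GR}, and we take $\alpha_s=0.07$. Equation~(\ref{J}) gives
$J(1)=3.787$, $J(2)=5.500$ and $J(4)=7.582$. Unbroken color then requires the
following.
\begin{center}
\begin{tabular}{lcccc}
\hline
Spectrum&$T_H$&$\Lambda^2/m^2$&$I(\Lambda)/m^2$&$m/m_0(\Lambda)$\\
\hline
BSHS, GMSS&4&4&$\ge22.3$&$\le33$\\
HMSSM-I&3&4&$\ge14.7$&$\le41$\\
HMSSM-IIa&3/2&2&$\ge4.24$&$\le76$\\
HMSSM-IIb&1&1&$\ge1.78$&$\le117$\\
\hline
\end{tabular}
\end{center}
The ordering is the one anticipated in Ref.~\cite{AW}. These limits, however,
need no assumption about the supertrace or the masses of the extra states. They
are also independent of the transmission scale, as long as it is high enough
for the soft masses to be constant at momenta of a few times $m$. Giving up
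unification helps little. With twenty extra pairs, the choice $\Lambda=m$
still yields $m\le59\,m_0$ in the first line. Nor can a hypercharge $D$-term
supply the required $m_0^2$. It drops out of the average
$(4m^2_{\tilde Q_3}+m^2_{\tilde t^c})/5$, which obeys the same bound.

The argument has definite limits. Result I sets the minimum size of a
cancellation in eq.~(\ref{split}), but it does not forbid that cancellation.
The derivation does not cover strongly coupled colored sectors or a gluino as
heavy as $m$. It also does not cover models in which the third generation
feels a different color group above a scale lower than $m$~\cite{CGK}, an
escape already pointed out in Ref.~\cite{Tam}.

Within these limits, the bound connects flavor measurements to top squark
searches. Ref.~\cite{AG} finds that $\Delta m_K$ requires $m\gtrsim182$~TeV
for order-one mixing among both left- and right-handed down squarks. The first
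line of the table then gives $m_0(2m)\gtrsim5.5$~TeV. A pair of top squarks
found near 1.5~TeV would in that case imply a cancellation to better than one
part in thirteen in eq.~(\ref{split}). No choice of masses and mixings for up
to five extra pairs could avoid it.

\end{document}
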